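\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bel}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Det}{\mathrm{Det}}

\begin{document}

\title{Self-consistent decay rates of finite Fermi systems\\
       on both sides of the crossover temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The self-consistent decay rate of the Perturbed Static Path Approximation
(PSPA) is extended to temperatures below the crossover $T_0$, for an
arbitrary finite single particle spectrum and any number of attractive,
time-even separable interactions. The lowest pass out of the metastable
valley is proved to exist at every temperature and to be reached by a path
symmetric in imaginary time. If this path is not static, it is a bounce with
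exactly one negative mode. Its fluctuation determinant is reduced exactly to
the finite Jacobian of the self-consistency map, so that the imaginary part
of the free energy gives the rate in closed form, prefactor included.
Independently of that method, the same exponent is proved to bound the decay
in real time. For a two level model the prefactor agrees with a WKB
calculation, and the PSPA is shown to fail exponentially even at temperatures
far above $T_0$.\\
PACS number(s): 05.60.Gg, 82.20.Xr, 21.60.Jz, 24.75.+i
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

The escape of a damped quantum system from a metastable well is usually
computed in the Caldeira-Leggett model \cite{CL,weiss}. The rate is obtained
from the imaginary part of the free energy \cite{langer,CC,affleck}. This is
governed by the top of the barrier above a crossover temperature $T_0$, and
by a periodic path, the bounce, below it. In a self-bound Fermi system,
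however, potential, inertia and friction cannot be chosen at will. Rummel and
Hofmann \cite{RH} derived the rate from a separable two body interaction by
means of the Perturbed Static Path Approximation (PSPA) \cite{PSPA}. Their
formula diverges at $T_0$. The inclusion of anharmonic terms moves the
breakdown to $T_0/2$ \cite{RA}, and a variational version remains finite at
still lower temperatures \cite{RH2}. Both improvements rest on an expansion
to fourth order around static paths, whereas well below $T_0$ the decay
proceeds along a path of large amplitude.

Such paths are known from mean field theory in imaginary time
\cite{LNP,KL,skalski}, and for two level systems their action has been found
at finite temperature \cite{KS,jiang}. To our knowledge, three problems have
remained open. First, one does not know in general that the bounce exists,
that no unsymmetric path does better, and that there is just one unstable
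mode. Theorems of this kind are available for local bosonic actions
\cite{CGM,coleman,SY}, but fermions produce a nonlocal action and a weight
which need not be positive. Second, the prefactor has not been evaluated for
a general spectrum; it is left aside in \cite{skalski,jiang}, for instance.
Third, the relation to real time is unsettled. It is understood
semiclassically for particles in a potential, see \cite{lawrence}. For many
body systems, bottleneck arguments give exponentially long relaxation times
\cite{bottle}, but they do not identify the exponent with the action of the
bounce.

In this paper we solve the first two problems for attractive separable
interactions, and we prove one direction of the third. The exact results are
labelled (I), (II) and (III). The first two lead to the rate formula
(\ref{rate}). Like the formula of \cite{RH}, it uses in addition the saddle
point approximation and the postulated relation between rate and free energy.
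Result (III) uses neither.

\section{The partition function and its stationary paths}
\label{partition}

We put $\hbar=k_{\rm B}=1$ and consider $d$ single particle levels, each
$N$-fold degenerate. The system thus consists of $N$ copies $s=1,\dots,N$,
coupled by finitely many separable terms:
\bel{ham}
\hat H=\sum_s \hat h_0^{(s)}+\frac k2\sum_i\hat F_i\hat F_i\,,\qquad
\hat F_i=\sum_s\hat f_i^{(s)}\,,\qquad k=-\frac1N\,.
\ee
Arbitrary negative coupling constants can be absorbed in the $\hat f_i$. The
chemical potential is included in $\hat h_0$. The one body operators
$\hat h_0,\hat f_i$ are hermitian and even under time reversal, and
$h_0,f_i$ denote their $d\times d$ matrices. The Hamiltonian of \cite{RH} has
$N=1$ and a single term. The number $N$ does not enter (I) and (II). It is
the large parameter which controls the saddle point approximation.

\subsection{The effective action}
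\label{action}

For a real path $q_i(\tau)$ let
$\hat h(\tau)=\hat h_0+\sum_iq_i(\tau)\hat f_i$. The propagator of one copy
is defined by $\partial_\tau\hat U(\tau,\sigma)=-\hat h(\tau)\hat
U(\tau,\sigma)$ and $\hat U(\sigma,\sigma)=1$. We write $u(\tau)$ for the
single particle matrix belonging to $\hat U(\tau,0)$. The
Hubbard-Stratonovich transformation reads
\bel{HS}
e^{-\tau\hat H}=\big\langle\hat U_N(\tau,0)\big\rangle\,,\qquad
\hat U_N=\hat U^{\otimes N}\,,
\ee
where the average is taken with the normalized Gaussian weight
$\exp(-N\|q\|^2/2)$, $\|q\|^2=\sum_i\int q_i^2\,d\tau$. Hence
$Z=\langle z^N\rangle$, and the action per copy is
\bel{S}
S[q]=\tfrac12\|q\|^2-\ln|z[q]|\,,\qquad
z[q]=\Tr\hat U(\beta,0)=\det(1+u(\beta))\,.
\ee
Paths are square integrable and are continued with period $\beta=1/T$. Time
reversal makes $z$ real, but it may be negative. Where it vanishes we put
$S=+\infty$.

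The density matrix of one copy is
$\rho_{lk}(\tau)=\Tr[\hat U(\beta,\tau)a_k^\dagger a_l\hat U(\tau,0)]/z$, and
the gradient of $S$ is $q_i+\tr f_i\rho$. Stationary paths therefore obey the
mean field equations
\bel{tdhf}
\dot\rho=-[h,\rho]\,,\qquad h=h_0+\sum_iq_if_i\,,\qquad q_i=-\tr f_i\rho\,,
\ee
together with the thermal condition
\bel{thermal}
\rho(0)=u(\beta)\,(1+u(\beta))^{-1}\,.
\ee
Since (\ref{tdhf}) is an autonomous system of first order, $\dot\rho(0)=0$
implies that the path is static. Consequently
\bel{noncomm}
[\hat h(0),\hat U(\beta,0)]\neq0
\qquad\text{on every non-static stationary path.}
\ee
The second variation will be written as $S''=1-K$. The kernel
$K_{ij}(\tau,\sigma)$ is the connected, time-ordered correlation function of
$\hat f_i$ and $\hat f_j$ along the path. It is bounded, so that $K$ is a
Hilbert-Schmidt operator.

All arguments below remain valid if the particle number in each copy is
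fixed. The right side of (\ref{thermal}) is then replaced by the one body
density of $\hat U(\beta,0)/z$. This also allows for time-even residual
interactions inside a copy, because a copy with $D$ many body states is
equivalent to one particle in $D$ levels.

\subsection{Static paths and the crossover temperature}
\label{static}

For constant $q$ one has $S=\beta\mathcal F^{\rm SPA}(q)$, with the static
free energy per copy. The operator $K$ splits into real symmetric blocks
$K_r$ at the Matsubara frequencies $\nu_r=2\pi rT$. If $E_j$ and $p_j$ are
the eigenvalues and Boltzmann weights of $\hat h$, then for a real vector $e$
and $r\neq0$
\bel{Kr}
e\cdot K_re=\sum_{j,j'}|\langle j|e\cdot\hat f|j'\rangle|^2\,
\frac{(p_{j'}-p_j)(E_j-E_{j'})}{(E_j-E_{j'})^2+\nu_r^2}\,.
\ee
For $r=0$ the terms with $E_j=E_{j'}$ add a non-negative variance. Thus
\bel{order}
1-K_0\le1-K_1\le1-K_2\le\dots\,,
\ee
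where $1-K_0$ is the stiffness matrix of $\mathcal F^{\rm SPA}$. In the
notation of \cite{RH}, $1-K_r=1+k\chi(i\nu_r)$ for $r\neq0$. The condition
$T>T_0$ means that $1-K_1>0$ at the barrier.

We assume that $\mathcal F^{\rm SPA}$ has finitely many local minima, at
least two, all with positive definite stiffness. By (\ref{order}) they are
strict local minima of $S$ among all paths. The metastable one is called
$q_a$, and its action $S_a$.

\subsection{Reflection in imaginary time}
\label{reflection}

We cut a path into two halves, $x(\tau)=q(\tau)$ and $y(\tau)=q(\beta-\tau)$
with $0\le\tau\le\beta/2$, and write $V[x]=\hat U(\beta/2,0)$. Reversing a
half path turns $V$ into $V^\dagger$. Therefore $z=\Tr V[y]^\dagger V[x]$ and
$S[x,y]=S[y,x]$. On symmetric paths $z$ is positive, and the action becomes
\bel{Sbar}
\bar S[x]\equiv S[x,x]=\|x\|^2-\ln\|V[x]\|^2\,.
\ee
Here $\|x\|$ refers to the half interval, and $\|V\|^2=\Tr V^\dagger V$. For
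a general path,
\bel{RP}
S[x,y]=\frac{\bar S[x]+\bar S[y]}2
-\ln\frac{|\Tr V[y]^\dagger V[x]|}{\|V[y]\|\,\|V[x]\|}
\ \ge\ \frac{\bar S[x]+\bar S[y]}2\,.
\ee
This form of the Schwarz inequality is known as reflection positivity
\cite{FILS}. It holds whatever the sign of $z$.

We also need two properties of $\hat U$ as a function of the path. The Dyson
series shows that it is smooth and that $\|\hat U^{\pm1}\|\le e^{c+c\|q\|}$,
where $c$ stands for unspecified constants. Moreover, if a sequence of paths
converges weakly, the propagators converge uniformly in $\tau$. Indeed, they
are bounded and equicontinuous, and each limit point solves the integral
equation of the limiting path.

It follows that $\bar S$ is smooth, weakly lower semicontinuous, and tends to
infinity with $\|x\|$. Its gradient is $2x$ plus a term which turns weak into
strong convergence. Hence every sequence on which $\bar S$ is bounded and
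$\bar S'\to0$ has a strongly convergent subsequence. This is the Palais-Smale
condition.

\section{The dominant saddle point}
\label{saddle}

The imaginary part of $Z$ arises where the contour of integration leaves the
valley around $q_a$ \cite{langer,CC}. We therefore look for the height of the
lowest pass,
\bel{minimax}
S_*=\inf\,\max_{0\le s\le1}S[q_s]\,,\qquad\Delta S=S_*-S_a\,.
\ee
The infimum runs over all continuous families $q_s$ of paths which lead from
$q_a$ to one of the other minima.

\subsection{Symmetric paths suffice}
\label{symmetry}

Let $\bar S_*$ be the same infimum over families of symmetric paths. Clearly
$S_*\le\bar S_*$ and $S_a<\bar S_*$. The inequality (\ref{RP}) alone does not
give $S_*\ge\bar S_*$, since the two halves of a path might cross the ridge
one after the other. We show that the path can always be cut in such a way
that they cross together.

Let $\mathcal A$ be the connected component of the open set
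$\{\bar S<\bar S_*\}$ which contains $q_a$, and let $\mathcal C$ be the rest
of this set. By definition of $\bar S_*$, no other minimum of
$\mathcal F^{\rm SPA}$ lies in $\mathcal A$. We define the continuous
functional
\bel{g}
g=\bar S-\bar S_*\ \text{ on }\mathcal A\,,\qquad
g=\bar S_*-\bar S\ \text{ on }\mathcal C\,,\qquad
g=0\ \text{ elsewhere.}
\ee
Take any family $q_s$. We may suppose that it ends in $\mathcal C$, for
otherwise its end point already has $S\ge\bar S_*$. Let
$x_{s,\sigma}(\tau)=q_s(\sigma+\tau)$ be the half which starts at time
$\sigma$. As $S$ is invariant under translations, and $\bar S$ under reversal
of a half path, (\ref{RP}) gives
\bel{RP2}
S[q_s]\ge\tfrac12\big(\bar S[x_{s,\sigma}]
+\bar S[x_{s,\sigma+\beta/2}]\big)\qquad\text{for all }\sigma\,.
\ee
With $g_1=g[x_{s,\sigma}]$ and $g_2=g[x_{s,\sigma+\beta/2}]$ we form the
continuous function
\bel{Gamma}
\Gamma(s,\sigma)=g_1+g_2+i(g_1-g_2)\,,\qquad
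\Gamma(s,\sigma+\beta/2)=\Gamma(s,\sigma)^*\,.
\ee
Suppose it had no zero. It would then have a continuous phase $\vartheta$ on
the strip $[0,1]\times\mathbb R$, and
$\vartheta(s,\sigma)+\vartheta(s,\sigma+\beta/2)$ would be a constant
multiple of $2\pi$. At $s=0$ the function $\Gamma$ is a negative constant,
which makes this multiple odd. At $s=1$ it is a positive constant, which
makes it even.

Hence there is a point where $g_1=g_2=0$. Both halves have
$\bar S\ge\bar S_*$ there, and (\ref{RP2}) yields
\bel{equal}
S_*=\bar S_*\,.
\ee
Reflections have been combined with arguments of Borsuk-Ulam type before, to
prove the symmetry of constrained minimizers \cite{maris}.

\subsection{Existence and unstable modes}
\label{modes}

We use the mountain pass theorem in the following form \cite{MP}. Let a $C^2$
functional on a Hilbert space satisfy the Palais-Smale condition, and let its
second derivative be a Fredholm operator. Suppose that the minimax level
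between two points exceeds the values at both points. Then this level
contains a stationary point with at most one negative and at least one
non-positive eigenvalue.

By sections \ref{static} and \ref{reflection} this applies to $\bar S$, with
$q_a$ and a minimum for which the pass is lowest as end points. Let $x$ be
the resulting half path. Because $S[x,y]=S[y,x]$, the symmetric path
$q_*=(x,x)$ is stationary for the full action.

If $q_*$ is static, then $1-K_1\ge0$. Otherwise (\ref{order}) would give two
negative directions of the form $e$ and $e\cos\nu_1\tau$, both symmetric.

Now let $(x,x)$ be any non-static symmetric stationary path. The second
variation does not mix even fluctuations $(\eta,\eta)$ with odd ones
$(\eta,-\eta)$. We call the two quadratic forms $Q_+[\eta]$ and $Q_-[\eta]$.
Expanding the identity in (\ref{RP}) to second order gives
\bel{Qpm}
Q_-[\eta]=Q_+[\eta]+4\,\frac{\|\delta V_\perp\|^2}{\|V\|^2}\,,
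\ee
where $\delta V_\perp$ is the part of the first variation of $V$ which is
orthogonal to $V$. The translational zero mode $\dot q=(\dot x,-\dot x)$ is
odd and has $\delta V=V\hat h(0)-\hat h(\beta/2)V$. If this were equal to
$\lambda V$, we would have
\[
V^\dagger\hat h(\beta/2)V=V^\dagger V\,(\hat h(0)-\lambda)\,.
\]
The trace shows that $\lambda$ is real. As the left side is hermitian,
$\hat h(0)$ would commute with $V^\dagger V=\hat U(\beta,0)$, contrary to
(\ref{noncomm}). Therefore
\bel{negative}
Q_+[\dot x]<Q_-[\dot x]=0\,.
\ee

For $q_*$ the form $Q_+$ thus has exactly one negative eigenvalue. Suppose
that $Q_-$ had a negative eigenvector $\eta$. On the plane spanned by $\eta$
and $\dot x$, the form $Q_-$ would be negative except on the line through
$\dot x$. By (\ref{Qpm}) and (\ref{negative}), $Q_+$ would be negative
definite on the whole plane, which is impossible. So $Q_-\ge0$. Similarly, a
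second odd zero mode would give a plane with $Q_+\le0$. This is excluded
unless $Q_+$ has a vanishing eigenvalue.

It remains to rule out a shorter period $\beta/n$ with $n\ge2$. Such a path
would also be symmetric about $\tau=\beta/2n$. Since it has only one negative
mode, the last paragraph shows that fluctuations odd about this point cannot
lower $S$ in second order. Replace $q(\tau)$ by $q(\tau+\varepsilon)$ on the
first period only. To first order this is such a fluctuation, and it leaves
$\|q\|$ unchanged. The positive operator $\hat U(\beta/n,0)$, with
eigenvalues $u_j$, is conjugated by
$\hat U(\varepsilon,0)=e^{-\varepsilon\hat h(0)}+O(\varepsilon^3)$. In its
eigenbasis one finds
\[
\delta z=\frac{\varepsilon^2}2\sum_{j,j'}|\langle j|\hat h(0)|j'\rangle|^2
\,(u_j^{n-1}-u_{j'}^{n-1})(u_j-u_{j'})+O(\varepsilon^3)\,.
\]
The sum is positive by (\ref{noncomm}). Hence $S$ decreases, which is a
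contradiction. We have proved:

\medskip\noindent
{\bf (I)} {\em At every temperature the level $S_*$ is attained by a
symmetric stationary path $q_*$. Either it is static, with $1-K_1\ge0$ and
with a stiffness which is not positive definite, or it is a bounce of
primitive period $\beta$ with exactly one negative mode. The only zero mode
of the bounce is $\dot q_*$, unless an even eigenvalue happens to vanish. In
particular, if $\mathcal F^{\rm SPA}$ has a single stationary point besides
its minima, then $q_*$ is a bounce whenever $T<T_0$.}

\section{The fluctuation determinant}
\label{determinant}

We define $\Det(1-K)$ as the limit of the determinants on the Matsubara modes
$|r|\le r_{\max}$. For a static path this gives
\bel{staticdet}
\Det(1-K)=\det(1-K_0)\prod_{r>0}\det(1-K_r)^2\,,
\ee
which contains the correction factor of the PSPA. Along a bounce all
Matsubara frequencies are coupled, and the occupation numbers fluctuate
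together with the orbitals. Nevertheless the determinant can be reduced to a
finite one.

\subsection{The self-consistency map}
\label{map}

Given a complex $d\times d$ matrix $X$, solve (\ref{tdhf}) as an initial
value problem with $\rho(0)=X$, compute $u(\beta)$ along the solution, and
put
\bel{Phi}
\Phi(X)=u(\beta)\,(1+u(\beta))^{-1}\,.
\ee
By (\ref{thermal}), the initial value $\rho_0$ of a stationary path is a
fixed point of $\Phi$, and $\Phi$ is analytic near it. We denote the
$d^2\times d^2$ Jacobian at $\rho_0$ by $M$.

Let $\eta$ be a variation of the path and $\Pi\eta$ the change which it
induces in the right side of (\ref{thermal}). We have
$(K\eta)_i=-\tr f_i\,\delta\rho$. With $\tilde f_i=u^{-1}f_iu$, the
linearized equation for $\rho$ is solved by
\[
u^{-1}\delta\rho(\tau)\,u=\Pi\eta-\sum_j\int_0^\tau\!d\sigma\,
[\tilde f_j(\sigma),\rho_0]\,\eta_j(\sigma)\,.
\]
Thus $K$ is the sum of a Volterra operator and an operator of finite rank:
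\bel{split}
\begin{split}
K&=\Lambda+B\Pi\,,\qquad(BX)_i(\tau)=-\tr\tilde f_i(\tau)X\,,\\
\Lambda_{ij}(\tau,\sigma)&=\theta(\tau-\sigma)\,
\tr\rho_0[\tilde f_i(\tau),\tilde f_j(\sigma)]\,.
\end{split}
\ee
In the initial value problem, on the other hand, $\delta\rho(0)=\delta X$ is
prescribed and $\eta$ follows from self-consistency,
$\eta=\Lambda\eta+B\,\delta X$. Hence $M=M(1)$, where
\bel{Mlambda}
M(\lambda)=\lambda\,\Pi\,(1-\lambda\Lambda)^{-1}B\,.
\ee

We now follow the standard treatment of semi-separable kernels \cite{GM}. The
regularized determinant ${\det}_2$ is continuous in the Hilbert-Schmidt norm
and equals $1$ for Volterra operators. It satisfies \cite{simon}
\[
{\det}_2[(1-Y_1)(1-Y_2)]={\det}_2(1-Y_1)\,{\det}_2(1-Y_2)\,e^{-\tr Y_1Y_2}\,,
\]
and ${\det}_2(1-Y)=\det(1-Y)\,e^{\tr Y}$ for $Y$ of finite rank. Taking
$Y_1=\lambda\Lambda$ and $Y_2=\lambda(1-\lambda\Lambda)^{-1}B\Pi$ we get
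\[
{\det}_2(1-\lambda K)=\det(1-M(\lambda))\,e^{\lambda\tr B\Pi}\,.
\]
The function $\sum_iK_{ii}(\tau,\sigma)$ is periodic and Lipschitz
continuous. The truncated Matsubara traces of $K$ therefore converge to
$\int d\tau\sum_iK_{ii}(\tau,\tau)$. This equals $\tr B\Pi$, because
$\Lambda_{ii}$ vanishes at equal times. So the exponential drops out when we
return to $\Det$:
\bel{reduction}
\Det(1-\lambda K)=\det(1-M(\lambda))\,.
\ee

\subsection{The zero mode}
\label{zero}

For a symmetric bounce $u=u(\beta)$ is a positive matrix. We write its
eigenvalues as $e^{-\beta\epsilon_l}$. The matrix $\rho_0$ is diagonal in the
same orthonormal basis, and its eigenvalues $n_l$ are the thermal occupation
numbers of the quasi-energies $\epsilon_l$. Let $h_{lk}$ be the elements of
$h=h(0)$ in this basis, and define
\bel{w}
w=\sum_{l,k}|h_{lk}|^2\,(n_k-n_l)\,\sinh\beta(\epsilon_l-\epsilon_k)\,.
\ee
No term is negative, and $w>0$ because $\dot\rho_0=-[h,\rho_0]\neq0$.

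A translation of the path gives $\Pi\dot q=\dot\rho_0$. Since
$\sum_i\dot q_i\tilde f_i$ is the derivative of $u(\tau)^{-1}h(\tau)u(\tau)$,
the linear functional $\zeta(X)=\int d\tau\,\dot q\cdot BX$ can be
integrated:
\bel{zeta}
\zeta(X)=\tr(h-u^{-1}hu)X\,,\qquad
\zeta(\dot\rho_0)=\tr u^{-1}hu\,[h,\rho_0]=-w\,.
\ee
The operator $K$ is symmetric and $K\dot q=\dot q$. By (\ref{split}) this
means $(1-\Lambda)\dot q=B\dot\rho_0$ and $\dot q^{\,T}(1-\Lambda)=\zeta\Pi$.
Together with $M'(1)=\Pi(1-\Lambda)^{-2}B$ it follows that
\[
M\dot\rho_0=\dot\rho_0\,,\qquad\zeta M=\zeta\,,\qquad
\zeta(M'(1)\dot\rho_0)=\|\dot q\|^2\,.
\]
As $\zeta(\dot\rho_0)\ne0$, the matrix $1-M$ splits into a zero on the line
through $\dot\rho_0$ and a block on the kernel of $\zeta$. Let $\det'(1-M)$
be the determinant of this block, and let $\Det'(1-K)$ be the determinant
with the mode $\dot q$ omitted. At $\lambda=1$ the left side of
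(\ref{reduction}) has the derivative $-\Det'(1-K)$. That of the right side is
$-\det'(1-M)\,\zeta(M'(1)\dot\rho_0)/\zeta(\dot\rho_0)$. We have proved:

\medskip\noindent
{\bf (II)} {\em For every stationary path $\Det(1-K)=\det(1-M)$. For every
symmetric bounce}
\bel{detprime}
\Det'(1-K)=-\frac{\|\dot q\|^2}{w}\,{\det}'(1-M)\,.
\ee

\section{The decay rate}
\label{decay}

As in \cite{RH}, we regard the region beyond the barrier as a sink and keep
the temperature in the well fixed.

\subsection{The rate from the free energy}
\label{imf}

We adopt the usual relations \cite{langer,affleck,weiss}: the rate is
$R=2T\,|{\rm Im}\,Z|/{\rm Re}\,Z$ for tunneling, and $T$ is replaced by $T_0$
for a static pass. We consider the generic case in which $q_*$ is the only
stationary path of height $S_*$, up to translations, and no even eigenvalue
vanishes. Several passes of equal height would have to be added.

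The minimum contributes ${\rm Re}\,Z=e^{-NS_a}\det(1-M_a)^{-1/2}$. According
to (I), a bounce has a single negative mode, which gives Langer's factor
$i/2$. Its translates form a closed curve of length $\beta\|\dot q_*\|$, and
all remaining integrals are convergent Gaussians. Thus
\[
|{\rm Im}\,Z|=\frac\beta2\,\sqrt{\frac{N\|\dot q_*\|^2}{2\pi}}\;
\frac{e^{-NS_*}}{|\Det'(1-K)|^{1/2}}\,.
\]
Inserting (\ref{detprime}), the norm of the zero mode cancels. To leading
order in $1/N$ we arrive at
\bel{rate}
\boxed{\;R=\sqrt{\frac{Nw}{2\pi}}\;
\sqrt{\frac{\det(1-M_a)}{\det'(1-M_*)}}\;\,e^{-N\Delta S}\;}
\ee
Both radicands are positive by (I) and (II). For a static pass $q_b$ with
$T_0>0$ the same steps give
\bel{ratestatic}
R=T_0\,\sqrt{\frac{\det(1-M_a)}{|\det(1-M_b)|}}\;\,e^{-N\Delta S}\,.
\ee
By (\ref{staticdet}) this is the rate of the PSPA. For one separable term,
and with $K_r$ replaced by the Lorentzian model of \cite{RH}, it becomes the
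formula of that paper.

In (\ref{rate}) no expansion in the amplitude or in the velocity of the path
has been made. The coupling to all particle-hole excitations, which for a
dense spectrum is the source of friction, is kept in its full nonlinear form.
The matrix $1-M_*$ is the one that occurs when $X=\Phi(X)$ is solved by
Newton's method, so the prefactor requires no further differential equation.
At a continuous crossover an even eigenvalue passes through zero. In a window
around this point, which shrinks as $N$ grows, the known interpolation by an
error function \cite{affleck,RA} has to be used.

The definition (\ref{minimax}) also yields a simple estimate of the exponent.
Let $q_c$ be another minimum with $S_c\le S_a$, and let $\hat\varrho_a$ and
$\hat\varrho_c$ be the normalized Gibbs operators of one copy at the two
minima. As a trial family we take paths with sharp jumps, as in \cite{jorg},
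which equal $q_c$ for a time $s\beta$ and $q_a$ otherwise. Their action is
$(1-s)S_a+sS_c-\ln\Tr\hat\varrho_a^{1-s}\hat\varrho_c^{\,s}$. Since
$\hat\varrho^{\,s}\ge\hat\varrho$ for $0\le s\le1$,
\bel{overlap}
\Delta S\le-\ln\Tr\hat\varrho_a\hat\varrho_c\,.
\ee

\subsection{A bound from the evolution in real time}
\label{realtime}

We now show, without using ${\rm Im}\,Z$, that the decay is at least as slow
as the exponent of (\ref{rate}) indicates. The metastable state will be
defined by keeping in (\ref{HS}) only the paths inside the valley.

\subsubsection{The metastable state}

Fix $0<\delta<\Delta S$. Let $\mathcal A_\delta$ and $\mathcal C_\delta$ be
the parts of $\mathcal A$ and $\mathcal C$ on which $\bar S\le S_*-\delta$.
Their union is weakly compact, and so is each of them. To see the latter, let
$x_n$ converge weakly to $x$ within the union. On the segment from $x_n$ to
$x$ one has $\bar S\le S_*-\delta+o(1)$, because $\|x\|^2$ is convex and $V$
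is weakly continuous. So $x_n$ and $x$ eventually lie in the same component.

The two sets are therefore compact and disjoint in the metric
\[
{\rm dist}(x,x')=\max_\tau\Big|\int_0^\tau(x-x')\,d\sigma\Big|\,,
\]
which also makes sense for white noise. Choose $r_0>0$ such that their
distance exceeds $3r_0$. Let $\varphi[x]=1$ if
${\rm dist}(x,\mathcal A_\delta)\le2r_0$, and $\varphi[x]=0$ otherwise. We
define
\bel{Psi}
\Psi=\big\langle\varphi[x]\,V[x]^{\otimes N}\big\rangle\,,\qquad
\hat\varrho=\Psi\Psi^\dagger/\|\Psi\|^2\,.
\ee
Without the cutoff one would have $\Psi=e^{-\beta\hat H/2}$, and
$\hat\varrho$ would be the Gibbs state.

In (\ref{HS}) the integral of $q$ is a Brownian motion with variance
$\tau/N$, and $\hat U$ solves a linear Stratonovich equation. The pair obeys
the Freidlin-Wentzell large deviation principle in the uniform topology, with
rate $\|q\|^2/2$. Varadhan's lemma then states \cite{LDP}
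\bel{varadhan}
\limsup_{N\to\infty}\frac1N\ln\big\langle 1_E\,e^{N\Theta}\big\rangle
\le\sup_{q\in E}\big(\Theta-\tfrac12\|q\|^2\big)
\ee
for closed sets $E$ and continuous functionals $\Theta$ with
$\langle e^{2N\Theta}\rangle\le e^{cN}$. For open sets the reverse inequality
holds with $\liminf$. The moment condition is met by all functionals below,
since by It\^o's formula $\ln\|\hat U^{\pm1}\|$ has a bounded drift and a
martingale part with quadratic variation $O(1/N)$.

The minimum of $\bar S$ on $\mathcal A_\delta$ is attained at a local minimum
of $\bar S$. By (\ref{negative}) this is static, so it can only be $q_a$. Now
consider $\|\Psi\|^2=\langle\varphi[x]\varphi[y]\,z^N\rangle$. In a small
neighbourhood of $x=y=q_a$ and $V=V[q_a]$ the weight $z$ is positive, and the
contribution is $e^{-NS_a+o(N)}$. The rest is exponentially smaller, by
$|z|\le\|V[x]\|\,\|V[y]\|$ and (\ref{varadhan}). Hence
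\bel{norm}
\|\Psi\|^2=e^{-NS_a+o(N)}\,.
\ee
Let $\hat O$ be a number conserving operator on one copy, with operator norm
at most one. The same argument, with one factor $z$ replaced by
$\Tr V[y]^\dagger\hat OV[x]$, shows that
$\Tr\hat\varrho\,\hat O\to\Tr\hat\varrho_a\hat O$.

\subsubsection{Detailed balance and survival}

We insert $\hat O$ at an intermediate time,
\[
\Psi_\sigma=\big\langle\varphi[x]\,\hat U_N(\beta/2,\sigma)\,\hat O\,
\hat U_N(\sigma,0)\big\rangle\,,\qquad
\Psi_0=\Psi\hat O\,,\quad\Psi_{\beta/2}=\hat O\Psi\,.
\]
Let $\varepsilon=\beta/2N$ and $x_\varepsilon(\tau)=q(\tau+\varepsilon)$. The
noise is stationary, and independent on disjoint intervals. Therefore
(\ref{HS}) gives the exact relation
\bel{shift}
\begin{split}
&e^{-\varepsilon\hat H}\Psi_{\sigma+\varepsilon}
-\Psi_\sigma e^{-\varepsilon\hat H}\\
&\qquad=\big\langle(\varphi[x]-\varphi[x_\varepsilon])\,
\hat U_N(\beta/2+\varepsilon,\sigma+\varepsilon)\,\hat O\,
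\hat U_N(\sigma+\varepsilon,0)\big\rangle\,.
\end{split}
\ee
Only paths at the edge of the cutoff contribute.

To estimate them, fix a small $\varepsilon_0>0$ and let
$N\ge1/\varepsilon_0$. The integrand vanishes outside the closed set $E$ on
which ${\rm dist}(x_{\varepsilon'},\mathcal A_\delta)=2r_0$ for some
$0\le\varepsilon'\le\beta\varepsilon_0$. Its norm is at most $e^{N\Theta}$,
with
\[
\Theta=\max_{\varepsilon'\le\beta\varepsilon_0}
\ln\|\hat U(\beta/2+\varepsilon',0)\|
+\varepsilon_0\max_{\tau\le\beta}
\ln\big(\|\hat U(\tau,0)\|\,\|\hat U(\tau,0)^{-1}\|\big)\,.
\]
The second term accounts for the one copy on which $\hat O$ acts. As $\Theta$
grows at most linearly with $\|q\|$, only a bounded set of paths matters in
(\ref{varadhan}). On this set $\Theta\to\ln\|V[x]\|$ uniformly as
$\varepsilon_0\to0$, and
${\rm dist}(x,x_{\varepsilon'})\le2\sqrt{\varepsilon'}\,\|q\|$. For small
$\varepsilon_0$ the relevant paths thus satisfy
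$r_0\le{\rm dist}(x,\mathcal A_\delta)\le3r_0$, which implies
$\bar S[x]>S_*-\delta$. By (\ref{Sbar}) the norm of (\ref{shift}) is
consequently at most $e^{-N(S_*-\delta)/2+o(N)}$, uniformly in $\sigma$ and
$\hat O$.

The operator norm of $\hat H$ is $O(N)$, so that of $e^{\varepsilon\hat H}$
is bounded. With the Liouvillian $\mathcal L=[\hat H,\,\cdot\,]$, the same
estimate therefore holds for
$\Psi_{\sigma+\varepsilon}-e^{\varepsilon\mathcal L}\Psi_\sigma$. We add up
the $N$ steps from $\sigma=0$ to $\beta/2$, using
$e^{\tau\mathcal L}\le1+e^{\beta\mathcal L/2}$ for $0\le\tau\le\beta/2$.
Together with (\ref{norm}) this gives
\bel{balance}
\Big\|\big(1+e^{\beta\mathcal L/2}\big)^{-1}
\big(\hat O\Psi-e^{\beta\mathcal L/2}(\Psi\hat O)\big)\Big\|^2
\le e^{-N(\Delta S-\delta)+o(N)}\,\|\Psi\|^2\,.
\ee
For $\Psi=e^{-\beta\hat H/2}$ the left side vanishes, which expresses
detailed balance. Thus (\ref{balance}) says that $\hat\varrho$ is thermal
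with exponential accuracy. Approximate detailed balance has been used to
characterize metastable states in \cite{BCV}.

For $\hat O=1$ the left side is $\|\tanh(\beta\mathcal L/4)\Psi\|^2$. Since
the spectrum of $\mathcal L$ is $O(N)$, the same bound follows for
$\|\mathcal L\Psi\|^2$. Let $P(t)$ be the fidelity between $\hat\varrho$ and
$e^{-i\hat Ht}\hat\varrho\,e^{i\hat Ht}$, which for a pure state is the
survival probability. The two states are purified by $\Psi$ and
$e^{-i\mathcal Lt}\Psi$, so that
\[
P(t)\ge\frac{|\Tr\Psi^\dagger e^{-i\mathcal Lt}\Psi|^2}{\|\Psi\|^4}
\ge1-t^2\,\frac{\|\mathcal L\Psi\|^2}{\|\Psi\|^2}\,.
\]
We have proved:

\medskip\noindent
{\bf (III)} {\em At every temperature and for every $0<\delta<\Delta S$, the
state (\ref{Psi}) reduces on each copy to $\hat\varrho_a$ as $N\to\infty$. It
satisfies detailed balance in the form (\ref{balance}). Under the exact
evolution with $\hat H$ it obeys, for all $t$,}
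\bel{survival}
1-P(t)\le t^2\,e^{-N(\Delta S-\delta)+o(N)}\,.
\ee

No assumption on uniqueness or degeneracy of the pass has been used here. If
a decay law $1-P\simeq Rt$ sets in at times which are not exponentially long,
then (\ref{survival}) forces $R\le e^{-N(\Delta S-\delta)+o(N)}$.

\subsection{A two level model}
\label{lipkin}

As a test we take a biased Lipkin model \cite{LMG} with one particle per
copy,
\[
h_0=-v\sigma_x+\gamma\sigma_z\,,\qquad f=\sqrt J\,\sigma_z\,,\qquad
\Phi=u/\tr u\,.
\]
With $\rho=(1+\mathbf m\cdot\boldsymbol\sigma)/2$, the equations (\ref{tdhf})
conserve $\ell^2=\mathbf m\cdot\mathbf m$ and
$e=-vm_x+\gamma m_z-Jm_z^2/2$. Under the barrier we write
$m_x=(\ell^2-m_z^2)^{1/2}\cosh p$ and let $W(e,\ell)=\int p\,dm_z$ between
the turning points. The orbit has the period $\tau_0=-\partial_eW$, and
$u(\tau_0)$ has the eigenvalues $e^{\pm\alpha}$ with
$\alpha=-\partial_\ell W$. A bounce is a stationary point of
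\bel{G}
G(e,\ell)=\beta e+W(e,\ell)-s(\ell)\,,\qquad
s=-\sum_\pm\frac{1\pm\ell}2\ln\frac{1\pm\ell}2\,,
\ee
which means $\tau_0=\beta$ and $\ell=\tanh\alpha$, and its action equals $G$.
These facts are known from \cite{KS,jiang}.

\subsubsection{The prefactor}

We consider a bounce which is a non-degenerate interior minimum of $G$. At
the turning point $m_y=0$, and $\dot\rho_0$ points in the $y$ direction. The
trace of $X$ contributes a factor one to $\det'(1-M)$, so only the $x$-$z$
plane is needed. We decompose the mean field
$\mathbf h=\partial e/\partial\mathbf m$ into $h_\parallel$ along $\mathbf m$
and $h_\perp$.

A neighbouring orbit with period $\beta+\delta\tau_0$ has, to first order,
\[
u(\beta)=(1+\delta\tau_0\,\mathbf h\cdot\boldsymbol\sigma)\,
\exp(\alpha\,\mathbf m\cdot\boldsymbol\sigma/\ell)\,.
\]
The parallel and perpendicular components of the vector belonging to
$X-\Phi(X)$ are therefore
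\[
\ell-\tanh\alpha-(1-\ell^2)h_\parallel\,\delta\tau_0
\qquad\text{and}\qquad-h_\perp\delta\tau_0\,.
\]
Here $\delta\tau_0=-\partial_eG$,
$\ell-\tanh\alpha=(1-\ell^2)\partial_\ell G$ and
$\delta e=h_\parallel\delta\ell+h_\perp\delta m_\perp$. From this and from
(\ref{w}) we obtain
\[
{\det}'(1-M)=h_\perp^2(1-\ell^2)\det G''\,,\qquad
w=2h_\perp^2\ell\sinh2\alpha=\frac{4h_\perp^2\ell^2}{1-\ell^2}\,.
\]
The formula (\ref{rate}) becomes
\bel{twolevel}
R\;{\rm Re}\,Z=\sqrt{\frac N{2\pi}}\;\frac{2\ell}{1-\ell^2}\;
\frac{e^{-NG}}{\sqrt{\det G''}}\,.
\ee

This can be checked without functional integrals. In a multiplet of total
quasi-spin $I$ the Hamiltonian is tridiagonal, with off-diagonal elements
$-v[(I+\frac12)^2-(I_z+\frac12)^2]^{1/2}$. The discrete WKB method
\cite{braun} gives the penetrability $e^{-NW}$ with $\ell=(2I+1)/N$. The
width of a level is this number times the level spacing over $2\pi$. By
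Stirling's formula the number of multiplets is
\[
\frac{(2I+1)\,N!}{(N/2+I+1)!\,(N/2-I)!}\simeq
\frac{4\ell}{1-\ell^2}\,\frac{e^{Ns(\ell)}}{\sqrt{2\pi N}}\,.
\]
The Boltzmann sum of all widths is thus
\[
\int\frac{N\,d\ell}2\int\frac{N\,de}{2\pi}\;
\frac{4\ell}{1-\ell^2}\,\frac{e^{-NG(e,\ell)}}{\sqrt{2\pi N}}\,.
\]
The Gaussian integration reproduces (\ref{twolevel}), including the numerical
factor.

\subsubsection{Failure of the PSPA above $T_0$}

The crossover can be discontinuous, as is known for spin systems \cite{CG}.
The estimate (\ref{overlap}) shows how far this limits the PSPA. For
$\gamma=0$ one has
$\mathcal F^{\rm SPA}=q^2/2-T\ln\big(2\cosh\beta\sqrt{v^2+Jq^2}\big)$.
Comparing $q=0$ with $q=\sqrt J$, the barrier height per copy satisfies
$\beta E_b\ge\beta(J/2-v)-\ln2$. At the two minima $m_x=v/J$, so that
\[
\Tr\hat\varrho_a\hat\varrho_c=\tfrac12(1+m_x^2-m_z^2)\ge v^2/J^2\,.
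\]
At the barrier (\ref{Kr}) gives $K_1=4vJ\tanh(\beta v)/(4v^2+\nu_1^2)$.
Consequently, for $v\ll J$ and
\bel{window}
\frac{\sqrt{vJ}}\pi<T<\frac{J/2-v}{\ln(2J^2/v^2)}
\ee
we have $T>T_0$ and yet $\Delta S\le2\ln(J/v)<\beta E_b$. By continuity,
$T>T_0$ and $\Delta S<\beta E_b$ persist for a small bias. In this range the
PSPA is finite, but it is exponentially smaller than the contribution of the
bounce. The ratio of the two limits in (\ref{window}) grows without bound as
$v/J\to0$. No condition of the form $T>{\rm const}\cdot T_0$ can therefore
guarantee that the static formula applies.

\section{Conclusion}
\label{concl}

The self-consistent decay rate of a finite Fermi system has been carried from
the regime of thermal hopping into that of tunneling. At each temperature the
relevant path is selected by the minimax principle (\ref{minimax}).
Reflection positivity guarantees that it may be taken symmetric and that a
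bounce found in this way has one unstable mode. If the path is static one
recovers the result of Rummel and Hofmann. Otherwise the rate is given by
(\ref{rate}), whose prefactor consists of two finite determinants and one sum
over single particle states. The same exponent bounds both the decay under
the exact dynamics and the violation of detailed balance.

Some limitations remain. The prefactor rests on the relation between rate and
free energy, and it has been checked independently only for two levels. We
have not proved a lower bound on the decay in real time. The limit of large
$N$ is taken at fixed $T>0$ and for a finite number of levels. Finally,
repulsive or time-odd interactions lead to complex weights, for which the
arguments of section \ref{saddle} would have to be extended.

\end{document}
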